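\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amssymb}
\usepackage{tikz-cd}

\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Verdier quotients without the octahedral axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that the Verdier quotient of a pretriangulated category by a thick
  subcategory always exists, so that localization does not require the
  octahedral axiom. The $3\times 3$ lemma, on the other hand, turns out to be
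  equivalent to this axiom. We also answer a question of Christensen and
  Frankland: a good morphism of triangles need not be Verdier good, and a
  Verdier good morphism need not be good.
\end{abstract}

\subjclass[2020]{18G80, 18E35}
\keywords{Pretriangulated categories, Verdier quotients, octahedral axiom,
  mapping cones, good morphisms}

\maketitle

\section{Introduction}
The categories considered by Puppe \cite{Puppe} satisfy three axioms, and are
now called pretriangulated. Verdier \cite{Verdier} added a fourth, the
octahedral axiom, and used it to construct the quotient of a triangulated
category by a thick subcategory. For some sixty years it was not known whether
the fourth axiom follows from the others. Recently, Chen, Liu, Lu and Zhang
found a pretriangulated category in which it fails; see \cite{CILLSZ} for a
general construction, and \cite{DM,HL} for criteria that decide whether the axiom
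holds. It has thus become a real problem to determine which parts of the theory
depend on it, and the basic case is that of quotients. The usual construction
invokes the axiom twice. It is used to show that the morphisms with cone in the
subcategory are closed under composition, and, through the $3\times3$ lemma, that
they are compatible with the triangles. The axiom is therefore commonly
regarded as indispensable here (cf.\ \cite[Remark 5.1.13]{Yekutieli}).
Localization of pretriangulated categories has been available when these two
properties are assumed \cite[Tag 05R6]{Stacks}.

In this paper, we show that both properties always hold. Every thick
subcategory of a pretriangulated category has a Verdier quotient, with the usual
calculus of fractions, kernel and universal property. The reason is that, up
to direct summands, the cone of a composition is always an extension of the cones
of the two factors. In a Krull--Schmidt category we obtain more: the entire
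octahedron exists, except that one square may fail to commute. Next, we prove that
the $3\times 3$ lemma implies the octahedral axiom, so that the usual route to
quotients is really unavailable. We also determine which of the five relations
in the axiom can be deleted without weakening it. Finally, we compare Neeman's
good morphisms of triangles \cite{N1}, whose mapping cones are triangles, with
the Verdier good ones, which are built from two octahedra. Christensen and
Frankland \cite{CF} proved that the two notions agree for several classes of
morphisms, and asked whether they always do. We show that neither implies the
other, already in the bounded derived category of the integers.

The method comes from Bergh and Thaule \cite{BT}, who, building on Neeman's
work \cite{N1,N2}, proved that the mapping cone axiom for $n$-angulated
categories is equivalent to a higher octahedral axiom. In one direction, they
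split off a direct summand of a mapping cone and compare it with another
$n$-angle. In the other, they apply the octahedral axiom to direct sums
chosen so that the output is a mapping cone. We observe that the first step still
produces exact sequences when neither axiom is available, and that this is
enough for localization. The second step is the model for our treatment of the
$3\times3$ lemma and for our examples.

We fix the axioms and the notation in Section \ref{sec:axioms}. Section
\ref{sec:cone} deals with the cone of a composition, and Section
\ref{sec:quotients} with Verdier quotients. The $3\times3$ lemma is the subject
of Section \ref{sec:3x3}, and Section \ref{sec:examples} contains the two
examples that separate good from Verdier good morphisms.

\section{The Axioms for Triangulated Categories}
\label{sec:axioms}
Let $\T$ be an additive category and $\Sigma$ an automorphism of $\T$. By a
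\emph{$\Sigma$-sequence} $A_\bullet$ we mean a diagram
\[
  A_1 \xrightarrow{\alpha_1} A_2 \xrightarrow{\alpha_2} A_3
  \xrightarrow{\alpha_3} \Sigma A_1 ,
\]
and the morphisms in a $\Sigma$-sequence $B_\bullet$ are denoted by $\beta_i$.
Applying all powers of $\Sigma$, we obtain a doubly infinite sequence. We call
$A_\bullet$ \emph{exact} if both $\Hom_\T(W,-)$ and $\Hom_\T(-,W)$ turn this into
an exact sequence of abelian groups, for every object $W$. A \emph{morphism}
$\varphi\colon A_\bullet\to B_\bullet$ is a triple
$(\varphi_1,\varphi_2,\varphi_3)$ with $\varphi_{i+1}\alpha_i=\beta_i\varphi_i$
for $i=1,2,3$, where $\varphi_4=\Sigma\varphi_1$.

The category is \emph{pretriangulated} if it is equipped with a class of
$\Sigma$-sequences, called \emph{triangles}, subject to the following axioms.
\begin{itemize}
\item[\textbf{(TR1)}] The class is closed under isomorphisms and contains
  $A\xrightarrow{1}A\to0\to\Sigma A$ for every object $A$. Every morphism is the
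  first morphism of a triangle.
\item[\textbf{(TR2)}] The $\Sigma$-sequence $(\alpha_1,\alpha_2,\alpha_3)$ is a
  triangle if and only if $(\alpha_2,\alpha_3,-\Sigma\alpha_1)$ is.
\item[\textbf{(TR3)}] If $A_\bullet$ and $B_\bullet$ are triangles, then every
  pair $(\varphi_1,\varphi_2)$ with $\varphi_2\alpha_1=\beta_1\varphi_1$ extends
  to a morphism $A_\bullet\to B_\bullet$.
\end{itemize}
From now on $\T$ is pretriangulated, and no further axiom is assumed unless we
say so. We freely use the following consequences of (TR1)--(TR3), found in
\cite[Sections 1.1 and 1.2]{N2}. Triangles are exact, and they are closed under
direct sums and direct summands. Two triangles with the same first morphism are
isomorphic through a triple of the form $(1,1,\theta)$, and we call their third
object the \emph{cone} of that morphism. A triangle in which one of the
morphisms is zero splits.

The \emph{mapping cone} of a morphism $\varphi\colon A_\bullet\to B_\bullet$ is
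the $\Sigma$-sequence
\[
  A_2\oplus B_1 \xrightarrow{\mat{-\alpha_2&0\\ \varphi_2&\beta_1}}
  A_3\oplus B_2 \xrightarrow{\mat{-\alpha_3&0\\ \varphi_3&\beta_2}}
  \Sigma A_1\oplus B_3
  \xrightarrow{\mat{-\Sigma\alpha_1&0\\ \Sigma\varphi_1&\beta_3}}
  \Sigma A_2\oplus\Sigma B_1 .
\]
A morphism of triangles is \emph{good} if its mapping cone is a triangle. We
shall consider two more axioms, the mapping cone axiom and the octahedral axiom.
\begin{itemize}
\item[\textbf{(MC)}] In (TR3), the extension can be chosen to be good.
\item[\textbf{(TR4)}] Suppose that we are given three triangles
  \begin{equation}\label{eq:data}
    \begin{aligned}
      &A_1 \xrightarrow{\alpha_1} A_2 \xrightarrow{\alpha_2} A_3
        \xrightarrow{\alpha_3} \Sigma A_1,\\
      &A_1 \xrightarrow{\beta_1} B_2 \xrightarrow{\beta_2} B_3
        \xrightarrow{\beta_3} \Sigma A_1,\\
      &A_2 \xrightarrow{\varphi_2} B_2 \xrightarrow{\gamma_2} C_3
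        \xrightarrow{\gamma_3} \Sigma A_2
    \end{aligned}
  \end{equation}
  with $\beta_1=\varphi_2\alpha_1$. Then there is a triangle
  $A_3\xrightarrow{\varphi_3}B_3\xrightarrow{\psi}C_3\xrightarrow{\omega}\Sigma A_3$
  such that
  \begin{itemize}
  \item[(O1)] $\varphi_3\alpha_2=\beta_2\varphi_2$,
  \item[(O2)] $\beta_3\varphi_3=\alpha_3$,
  \item[(O3)] $\psi\beta_2=\gamma_2$,
  \item[(O4)] $\gamma_3\psi=(\Sigma\alpha_1)\beta_3$,
  \item[(O5)] $\omega=(\Sigma\alpha_2)\gamma_3$.
  \end{itemize}
\end{itemize}
We call such a pair $(\varphi_3,\psi)$ a \emph{solution} for the triangles
\eqref{eq:data}. The category is \emph{triangulated} if (TR4) holds. The axioms
(MC) and (TR4) are equivalent; see \cite[Theorem 1.8]{N1} and
\cite[Section 4]{BT}.

The opposite category of $\T$ is pretriangulated, with automorphism
$\Sigma^{-1}$. Rotating the triangles \eqref{eq:data} twice to the right gives
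data of the same kind in the opposite category. This duality interchanges (O1)
with (O4) and (O2) with (O3), and it preserves (O5).

Lastly, $\T$ is \emph{Krull--Schmidt} if every object is a finite direct sum of
objects with local endomorphism rings.

\section{The Cone of a Composition}
\label{sec:cone}
The octahedral axiom says in particular that $B_3$ is the cone of
$\alpha_2\circ\Sigma^{-1}\gamma_3\colon\Sigma^{-1}C_3\to A_3$. In this section, we
compare these two objects without using the axiom. We begin with the direct
summand of the mapping cone that appears in \cite[Lemma 4.1]{BT}. There the
morphism is good; here it is arbitrary.

\begin{lemma}\label{lem:summand}
  Let $(1,\varphi_2,\varphi_3)\colon A_\bullet\to B_\bullet$ be a morphism of
  triangles, where $B_1=A_1$. Then the $\Sigma$-sequence
  \begin{equation}\label{eq:reduced}
    A_2 \xrightarrow{\mat{-\alpha_2\\ \varphi_2}} A_3\oplus B_2
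    \xrightarrow{\mat{\varphi_3&\beta_2}} B_3
    \xrightarrow{(\Sigma\alpha_1)\beta_3} \Sigma A_2
  \end{equation}
  is exact. It is a triangle if the morphism is good.
\end{lemma}

\begin{proof}
  When we apply $\Hom_\T(W,-)$ or $\Hom_\T(-,W)$ to the mapping cone, we obtain,
  up to shift and signs, the mapping cone of a chain map between two exact
  complexes of abelian groups. Hence the mapping cone is exact. The triple
  \[
    \left(\mat{1\\0},\ 1,\ \mat{-\beta_3\\1}\right)
  \]
  is a morphism from \eqref{eq:reduced} to the mapping cone, and it has the
  retraction $\left(\mat{1&\alpha_1},1,\mat{0&1}\right)$. Both exact
  $\Sigma$-sequences and triangles are closed under direct summands.
\end{proof}

The first morphism of a triangle determines the third object. For exact
$\Sigma$-sequences we have the following substitute, which is a relative of
Schanuel's lemma.

\begin{lemma}\label{lem:schanuel}
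  Let
  \[
    X\xrightarrow{a}Y\xrightarrow{b}Z\xrightarrow{c}\Sigma X
    \qquad\text{and}\qquad
    X\xrightarrow{a}Y\xrightarrow{b'}Z'\xrightarrow{c'}\Sigma X
  \]
  be exact $\Sigma$-sequences with the same first morphism.
  \begin{enumerate}
  \item The object $Z$ is a direct summand of $Z'\oplus Z'$.
  \item If $\T$ is Krull--Schmidt, then there is an isomorphism
    $\theta\colon Z\to Z'$ with $\theta b=b'$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Both $b$ and $b'$ are weak cokernels of $a$, so there are morphisms
  $f\colon Z\to Z'$ and $g\colon Z'\to Z$ with $fb=b'$ and $gb'=b$. Both $c$ and
  $c'$ are weak kernels of $\Sigma a$, so there are also morphisms
  $f'\colon Z\to Z'$ and $g'\colon Z'\to Z$ with $c'f'=c$ and $cg'=c'$. Since
  $(1-gf)b=0$, the endomorphism $1-gf$ factors through $c$. Since
  $c(1-g'f')=0$, it follows that $(1-gf)(1-g'f')=0$, that is,
  \[
    1_Z = gf+(1-gf)g'f' .
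  \]
  Thus $\mat{f\\f'}\colon Z\to Z'\oplus Z'$ is a split monomorphism, and its
  triangle provides a complement.

  (2) In a Krull--Schmidt category, every morphism can be written as
  $b=\mat{b_0\\0}\colon Y\to Z_0\oplus Z_1$ with $b_0$ left minimal, meaning that
  every endomorphism $e$ of $Z_0$ with $eb_0=b_0$ is invertible (cf.\
  \cite[Section 1]{KS}). Decompose both $b$ and $b'$ in this way. The morphisms
  $b_0$ and $b_0'$ factor through each other, so by minimality there is an
  isomorphism $\theta_0\colon Z_0\to Z_0'$ with $\theta_0b_0=b_0'$. It remains to
  show that $Z_1\cong Z_1'$.

  Let $F$ be the cokernel of $\Hom_\T(-,b_0)$, taken among the contravariant
  additive functors on $\T$. It is also the cokernel of $\Hom_\T(-,b_0')$. By
  exactness, the cokernels of $\Hom_\T(-,b)$ and $\Hom_\T(-,b')$ are both
  isomorphic to the kernel of $\Hom_\T(-,\Sigma a)$. Therefore
  \begin{equation}\label{eq:cancel}
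    F\oplus\Hom_\T(-,Z_1)\cong F\oplus\Hom_\T(-,Z_1') .
  \end{equation}
  Let $V$ be an indecomposable object, and let $S_V$ be the quotient of
  $\Hom_\T(-,V)$ by its radical. For every object $M$, the group
  $\Hom(\Hom_\T(-,M),S_V)=S_V(M)$ is a vector space over the division ring
  $S_V(V)$, and its dimension is the multiplicity of $V$ in $M$. The space
  $\Hom(F,S_V)$ embeds in $S_V(Z_0)$, so its dimension is finite. Applying
  $\Hom(-,S_V)$ to \eqref{eq:cancel}, we see that $V$ has the same multiplicity in
  $Z_1$ and $Z_1'$. Hence there is an isomorphism $\theta_1\colon Z_1\to Z_1'$,
  and we take $\theta=\theta_0\oplus\theta_1$.
\end{proof}

We now apply Lemma \ref{lem:summand} to two different morphisms of triangles. The
point is that the two resulting sequences begin with the same morphism.

\begin{theorem}\label{thm:cone}
  Suppose that we are given the triangles \eqref{eq:data} in a pretriangulated
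  category $\T$, and choose a triangle
  \[
    A_3\xrightarrow{\varepsilon_1}E\xrightarrow{\varepsilon_2}C_3
    \xrightarrow{(\Sigma\alpha_2)\gamma_3}\Sigma A_3 .
  \]
  \begin{enumerate}
  \item The object $B_3$ is a direct summand of $E\oplus E$, and $E$ is a direct
    summand of $B_3\oplus B_3$.
  \item If $\T$ is Krull--Schmidt, then there is a triangle
    $(\varphi_3,\psi,\omega)$ that satisfies all the relations in \emph{(TR4)}
    except possibly \emph{(O4)}. There is also one that satisfies all of them
    except possibly \emph{(O1)}.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By (TR3), there is a morphism $\varphi_3$ satisfying (O1) and (O2), and by Lemma
  \ref{lem:summand} the sequence \eqref{eq:reduced} is exact. Next, rotate the
  third triangle in \eqref{eq:data} and the chosen triangle to the right, and
  apply (TR3) to obtain a morphism
  \[
    \begin{tikzcd}[column sep=huge]
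      \Sigma^{-1}C_3 \ar[r,"-\Sigma^{-1}\gamma_3"] \ar[d,equal]
      & A_2 \ar[r,"\varphi_2"] \ar[d,"\alpha_2"]
      & B_2 \ar[r,"\gamma_2"] \ar[d,dashed,"\chi"] & C_3 \ar[d,equal]\\
      \Sigma^{-1}C_3 \ar[r,"-\alpha_2\circ\Sigma^{-1}\gamma_3"]
      & A_3 \ar[r,"\varepsilon_1"] & E \ar[r,"\varepsilon_2"] & C_3
    \end{tikzcd}
  \]
  of triangles. Lemma \ref{lem:summand} applies to this morphism as well. After
  interchanging the two summands of the second object, and multiplying the first
  and last morphisms by $-1$, we obtain the exact $\Sigma$-sequence
  \begin{equation}\label{eq:second}
    A_2 \xrightarrow{\mat{-\alpha_2\\ \varphi_2}} A_3\oplus B_2
    \xrightarrow{\mat{\varepsilon_1&\chi}} E
    \xrightarrow{\gamma_3\varepsilon_2} \Sigma A_2 .
  \end{equation}
  The sequences \eqref{eq:reduced} and \eqref{eq:second} have the same first
  morphism, so (1) follows from Lemma \ref{lem:schanuel}(1).

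  If $\T$ is Krull--Schmidt, then Lemma \ref{lem:schanuel}(2) gives an isomorphism
  $\theta\colon B_3\to E$ with $\theta\varphi_3=\varepsilon_1$ and
  $\theta\beta_2=\chi$. Put $\psi=\varepsilon_2\theta$ and
  $\omega=(\Sigma\alpha_2)\gamma_3$. Then $(\varphi_3,\psi,\omega)$ is isomorphic
  to the chosen triangle, and $\psi\beta_2=\varepsilon_2\chi=\gamma_2$. Thus (O1),
  (O2), (O3) and (O5) hold. The last assertion follows by duality.
\end{proof}

A finiteness condition is used in a related way by Canonaco and K\"unzer
\cite{CK}, who show that it forces certain squares in a triangulated category to
be homotopy cartesian. We do not know whether the Krull--Schmidt hypothesis can
be removed from part (2). Only part (1) is needed for quotients.

For classes of objects $\U$ and $\V$, let $\U*\V$ be the class of objects $X$ that
fit into a triangle $U\to X\to V\to\Sigma U$ with $U\in\U$ and $V\in\V$. Let
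$\add\U$ be the class of direct summands of finite direct sums of objects in $\U$,
and put $\U\diamond\V=\add(\U*\V)$. In a triangulated category these operations are
associative, by the octahedral axiom; see \cite[Lemme 1.3.10]{BBD} and
\cite[Section 2.2]{BV}.

\begin{corollary}\label{cor:assoc}
  Let $\U,\V,\W$ be classes of objects in a pretriangulated category $\T$. If they
  are closed under finite direct sums, then
  $(\U\diamond\V)\diamond\W=\U\diamond(\V\diamond\W)$. If $\T$ is Krull--Schmidt,
  then $(\U*\V)*\W=\U*(\V*\W)$ for arbitrary classes.
\end{corollary}

\begin{proof}
  An object of $(\U*\V)*\W$ is the object $B_2$ in a diagram \eqref{eq:data} with
  $A_1\in\U$, $A_3\in\V$ and $C_3\in\W$. By Theorem \ref{thm:cone}, the object $B_3$
  lies in $\V\diamond\W$, and in $\V*\W$ if $\T$ is Krull--Schmidt. Hence
  $(\U*\V)*\W$ is contained in $\U*(\V\diamond\W)$, and in $\U*(\V*\W)$ in the
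  Krull--Schmidt case.

  Now let the classes be closed under finite direct sums. If $D\to X\to W\to\Sigma D$
  is a triangle with $D\oplus D'\in\U*\V$ and $W\in\W$, then adding the trivial
  triangle on $D'$ shows that $X\oplus D'\in(\U*\V)*\W$. Consequently
  $(\U\diamond\V)\diamond\W\subseteq\U\diamond(\V\diamond\W)$. The opposite inclusions
  follow by duality.
\end{proof}

\section{Verdier Quotients}
\label{sec:quotients}
In this section, $\N$ is a \emph{thick} subcategory of the pretriangulated category
$\T$. This means that $\N$ is a full additive subcategory closed under isomorphisms,
$\Sigma^{\pm1}$, cones and direct summands. By rotation, if two objects of a triangle
lie in $\N$, then so does the third. We denote by $S$ the class of morphisms whose cone
lies in $\N$. As usual, the morphisms between two objects of a localization may
form a set only in a larger universe, unless $\T$ is essentially small.

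In the next lemma, the closure under composition is the new part. The rest is
Verdier's argument, which we include to show that it does not involve (TR4).

\begin{lemma}\label{lem:fractions}
  The class $S$ is stable under $\Sigma^{\pm1}$, and admits a calculus of left and of
  right fractions.
\end{lemma}

\begin{proof}
  It is clear that $S$ contains the isomorphisms and is stable under $\Sigma^{\pm1}$.
  Suppose that $\alpha_1$ and $\varphi_2$ in \eqref{eq:data} lie in $S$. Then $A_3$
  and $C_3$ lie in $\N$, and hence so does the object $E$ of Theorem \ref{thm:cone}.
  By part (1) of that theorem, $B_3\in\N$. Thus $\varphi_2\alpha_1\in S$.

  Let $X'\xrightarrow{s}X\xrightarrow{v}N\xrightarrow{w}\Sigma X'$ be a triangle with
  $N\in\N$. Given $u\colon Y\to X$, choose a triangle
  $Y'\xrightarrow{s'}Y\xrightarrow{vu}N\to\Sigma Y'$. Then $s'\in S$, and $us'$ factors
  through $s$ because $vus'=0$. This is the Ore condition. Next, let
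  $u\colon Y\to X'$ satisfy $su=0$. Then $u=(\Sigma^{-1}w)u'$ for some
  $u'\colon Y\to\Sigma^{-1}N$. Choose a triangle
  $Y'\xrightarrow{s'}Y\xrightarrow{u'}\Sigma^{-1}N\to\Sigma Y'$. Then $s'\in S$ and
  $us'=0$, which is the cancellation condition. Hence $S$ admits a calculus of right
  fractions, and the statement for left fractions is dual.
\end{proof}

We write $\T/\N=\T[S^{-1}]$, and let $Q\colon\T\to\T/\N$ be the localization functor.
By Lemma \ref{lem:fractions} and \cite[Chapter I]{GZ}, the category $\T/\N$ and the
functor $Q$ are additive, the automorphism $\Sigma$ descends to $\T/\N$, and
\begin{equation}\label{eq:colim}
  \Hom_{\T/\N}(QW,QX)=\varinjlim_{(W'\to W)\in S}\Hom_\T(W',X),
\end{equation}
where the colimit is filtered. The $3\times3$ lemma is normally used at this point.
The following result replaces it.

\begin{lemma}\label{lem:compatible}
  \begin{enumerate}
  \item An object $X$ lies in $\N$ if and only if $QX=0$.
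  \item A morphism $s$ lies in $S$ if and only if $Qs$ is invertible.
  \item If $(\varphi_1,\varphi_2,\varphi_3)$ is a morphism of triangles with
    $\varphi_1,\varphi_2\in S$, then $\varphi_3\in S$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $X\in\N$, then $0\to X$ lies in $S$, and so $QX=0$. Conversely, if $QX=0$, then by
  \eqref{eq:colim} there is a morphism $s\colon X'\to X$ in $S$ with $1_X\circ s=0$. Its
  cone is $X\oplus\Sigma X'$, and therefore $X\in\N$. This proves (1).

  Filtered colimits of abelian groups are exact. By \eqref{eq:colim}, the functor
  $\Hom_{\T/\N}(QW,Q-)$ therefore takes triangles to long exact sequences, for every
  object $W$. By Yoneda's lemma, it follows that $Qs$ is invertible if and only if $Q$
  annihilates the cone of $s$. Thus (2) follows from (1). In the situation of (3), the
  five lemma shows that $\Hom_{\T/\N}(QW,Q\varphi_3)$ is bijective for every $W$. Hence
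  $Q\varphi_3$ is invertible, and $\varphi_3\in S$ by (2).
\end{proof}

Call a $\Sigma$-sequence in $\T/\N$ a triangle if it is isomorphic to the image of a
triangle in $\T$. Recall that an additive functor $F$ between pretriangulated
categories, together with an isomorphism $F\Sigma\cong\Sigma F$, is \emph{exact} if it
preserves triangles. We can now prove our main result.

\begin{theorem}\label{thm:quotient}
  Let $\N$ be a thick subcategory of a pretriangulated category $\T$. Then $\T/\N$ is
  pretriangulated, and $Q\colon\T\to\T/\N$ is an exact functor with kernel $\N$. Every
  exact functor from $\T$ to a pretriangulated category that annihilates $\N$ factors
  uniquely through $Q$, by an exact functor.
\end{theorem}

\begin{proof}
  Every morphism in $\T/\N$ has the form $(Qu)(Qs)^{-1}$, and so it is isomorphic to the
  image of a morphism in $\T$. This gives (TR1), and (TR2) is inherited from $\T$.

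  For (TR3), it suffices to consider two triangles $A_\bullet$ and $B_\bullet$ in $\T$,
  and morphisms $f_i\colon QA_i\to QB_i$ for $i=1,2$ with
  $f_2(Q\alpha_1)=(Q\beta_1)f_1$. Write $f_i=(Qu_i)(Qs_i)^{-1}$, with
  $s_i\colon X_i\to A_i$ in $S$ and $u_i\colon X_i\to B_i$. We may compose $s_1$ and $u_1$
  on the right with any morphism in $S$ without changing $f_1$. By the Ore condition,
  we may therefore assume that there is a morphism $\xi_1\colon X_1\to X_2$ with
  $s_2\xi_1=\alpha_1s_1$. Then $Q(u_2\xi_1)=Q(\beta_1u_1)$, and by \eqref{eq:colim} a
  second such replacement achieves $u_2\xi_1=\beta_1u_1$. Complete $\xi_1$ to a triangle
  $X_\bullet$, and use (TR3) in $\T$ to obtain morphisms
  \[
    A_\bullet\xleftarrow{(s_1,s_2,s_3)}X_\bullet\xrightarrow{(u_1,u_2,u_3)}B_\bullet .
  \]
  By Lemma \ref{lem:compatible}(3) we have $s_3\in S$, and $f_3=(Qu_3)(Qs_3)^{-1}$ is the
  required extension.

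  The functor $Q$ is exact by construction, and its kernel is $\N$ by Lemma
  \ref{lem:compatible}(1). An exact functor $F$ that annihilates $\N$ sends every
  morphism in $S$ to a morphism with zero cone, that is, to an isomorphism. Hence
  $F=\overline FQ$ for a unique additive functor $\overline F$, and the isomorphism
  $F\Sigma\cong\Sigma F$ descends to $\overline F$. By the definition of the triangles in
  $\T/\N$, the functor $\overline F$ is exact.
\end{proof}

In particular, the thick subcategories of a pretriangulated category are precisely the
kernels of the exact functors defined on it. A quotient with the same universal
property exists even if $\N$ is not closed under direct summands. Indeed, let
$u\colon X\to Y$ be a morphism with $X\oplus X'$ and $Y\oplus Y'$ in $\N$. The cone of $u$
is a direct summand of the cone of $u\oplus0\colon X\oplus X'\to Y\oplus Y'$, so $\add\N$
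is thick. Moreover, an additive functor annihilates $\N$ if and only if it annihilates
$\add\N$.

\section{The $3\times3$ Lemma}
\label{sec:3x3}
In Section \ref{sec:quotients} we avoided the $3\times3$ lemma, and we now show that
this was necessary. We regard the lemma as an axiom.
\begin{itemize}
\item[\textbf{(3$\times$3)}] Every commutative square is the upper left square of a
  diagram
  \[
    \begin{tikzcd}[row sep=small]
      X_1\ar[r]\ar[d]&X_2\ar[r]\ar[d]&X_3\ar[r]\ar[d]&\Sigma X_1\ar[d]\\
      Y_1\ar[r]\ar[d]&Y_2\ar[r]\ar[d]&Y_3\ar[r]\ar[d]&\Sigma Y_1\ar[d]\\
      Z_1\ar[r]\ar[d]&Z_2\ar[r]\ar[d]&Z_3\ar[r]\ar[d]&\Sigma Z_1\ar[d]\\
      \Sigma X_1\ar[r]&\Sigma X_2\ar[r]&\Sigma X_3\ar[r]&\Sigma^2X_1
    \end{tikzcd}
  \]
  in which the first three rows and columns are triangles, the last row and column are
  obtained by applying $\Sigma$ to the first ones, and all squares commute except the
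  lower right one, which anticommutes.
\end{itemize}
This holds in every triangulated category; see \cite[Proposition 1.1.11]{BBD} or
\cite[Lemma 2.6]{May}. The obvious attempt at a converse is to apply it to the square
$\varphi_2\alpha_1=\beta_1\circ1$. This yields (O1), (O2), (O3) and (O5), but not (O4), and
in a Krull--Schmidt category we already have these four relations by Theorem
\ref{thm:cone}. Instead, as in the proof of \cite[Theorem 4.3]{BT}, we pass to direct sums
and aim for a mapping cone.

Let $A_\bullet$ and $B_\bullet$ be triangles, let $(\varphi_1,\varphi_2)$ be a pair with
$\varphi_2\alpha_1=\beta_1\varphi_1$, and put
\[
  \mu=\mat{-\alpha_2&0\\ \varphi_2&\beta_1}\colon A_2\oplus B_1\to A_3\oplus B_2 .
\]
Note that $(-\alpha_2,-\alpha_3,-\Sigma\alpha_1)$ is a triangle, being isomorphic to the
rotation of $A_\bullet$.

\begin{lemma}\label{lem:criterion}
  Suppose that there are triangles
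  \[
    A_2\oplus B_1\xrightarrow{\mu}A_3\oplus B_2\xrightarrow{\lambda}W
    \xrightarrow{\nu}\Sigma A_2\oplus\Sigma B_1
    \qquad\text{and}\qquad
    B_3\xrightarrow{j}W\xrightarrow{p}\Sigma A_1\xrightarrow{k}\Sigma B_3
  \]
  such that
  \begin{equation}\label{eq:four}
    \lambda\mat{0\\1}=j\beta_2,\qquad \nu j=\mat{0\\ \beta_3},\qquad
    p\lambda=\mat{-\alpha_3&0},\qquad \mat{1&0}\nu=-(\Sigma\alpha_1)p .
  \end{equation}
  Then $(\varphi_1,\varphi_2)$ extends to a good morphism $A_\bullet\to B_\bullet$.
\end{lemma}

\begin{proof}
  We first show that $j$ is a monomorphism. Let $x\colon V\to B_3$ satisfy $jx=0$. The
  second equation in \eqref{eq:four} gives $\beta_3x=0$, so $x=\beta_2y$ for some $y$. The
  first equation gives $\lambda\mat{0\\y}=0$, so $\mat{0\\y}=\mu\mat{a\\b}$ for some $a$ and
  $b$. Thus $\alpha_2a=0$ and $y=\varphi_2a+\beta_1b$. Writing $a=\alpha_1a'$, we find that
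  $y=\beta_1(\varphi_1a'+b)$, and hence $x=0$.

  Since $j\circ\Sigma^{-1}k=0$, it follows that $k=0$. We may therefore assume that
  $W=\Sigma A_1\oplus B_3$, with $j=\mat{0\\1}$ and $p=\mat{1&0}$. Then \eqref{eq:four} says
  that
  \[
    \lambda=\mat{-\alpha_3&0\\ \chi&\beta_2},\qquad
    \nu=\mat{-\Sigma\alpha_1&0\\ \xi&\beta_3}
  \]
  for some $\chi\colon A_3\to B_3$ and $\xi\colon\Sigma A_1\to\Sigma B_1$. From
  $(\Sigma\mu)\nu=0$ we obtain
  $(\Sigma\beta_1)\xi=\Sigma(\varphi_2\alpha_1)=(\Sigma\beta_1)(\Sigma\varphi_1)$. Hence
  $\xi-\Sigma\varphi_1=\beta_3s$ for some $s\colon\Sigma A_1\to B_3$. Let $U$ be the
  automorphism $\mat{1&0\\s&1}$ of $W$, and put $\varphi_3=\chi-s\alpha_3$. Then
  \[
    U\lambda=\mat{-\alpha_3&0\\ \varphi_3&\beta_2},\qquad
    \nu U^{-1}=\mat{-\Sigma\alpha_1&0\\ \Sigma\varphi_1&\beta_3},
  \]
  and $(\mu,U\lambda,\nu U^{-1})$ is a triangle. Consecutive morphisms in it compose to zero,
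  which gives $\varphi_3\alpha_2=\beta_2\varphi_2$ and
  $\beta_3\varphi_3=(\Sigma\varphi_1)\alpha_3$. Thus $(\varphi_1,\varphi_2,\varphi_3)$ is a
  morphism, and this triangle is its mapping cone.
\end{proof}

There are two ways of producing the equations \eqref{eq:four}.

\begin{theorem}\label{thm:3x3}
  A pretriangulated category satisfies \emph{(MC)} if it satisfies either
  \emph{(3$\times$3)}, or the axiom obtained from \emph{(TR4)} by deleting \emph{(O5)}.
\end{theorem}

\begin{proof}
  Assume (3$\times$3), and apply it to the square whose rows are $\beta_1$ and $\mu$, and
  whose columns are the inclusions $B_1\to A_2\oplus B_1$ and $B_2\to A_3\oplus B_2$. A
  triangle is determined up to isomorphism by its first morphism. We may therefore assume
  that the first row is $B_\bullet$, that $Z_1=A_2$ and $Z_2=A_3$, and that $Y_i\to Z_i$ is
  the projection for $i=1,2$. Since the projection $Y_1\to Z_1$ is an epimorphism, the
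  morphism $Z_1\to Z_2$ is $-\alpha_2$. Hence we may also assume that the third row is
  $(-\alpha_2,-\alpha_3,-\Sigma\alpha_1)$. The second row and the third column are now
  triangles as in Lemma \ref{lem:criterion}. The four equations \eqref{eq:four} express the
  commutativity of the four squares that have $Y_3$ as a corner.

  For the other implication, consider the $\Sigma$-sequences
  \begin{gather*}
    A_2\oplus B_1\xrightarrow{\mat{1&0\\0&\beta_1}}A_2\oplus B_2
    \xrightarrow{\mat{0&\beta_2}}B_3\xrightarrow{\mat{0\\ \beta_3}}
    \Sigma A_2\oplus\Sigma B_1,\\
    A_2\oplus B_2\xrightarrow{\mat{-\alpha_2&0\\ \varphi_2&1}}A_3\oplus B_2
    \xrightarrow{\mat{-\alpha_3&0}}\Sigma A_1
    \xrightarrow{\mat{-\Sigma\alpha_1\\ \Sigma(\varphi_2\alpha_1)}}
    \Sigma A_2\oplus\Sigma B_2 .
  \end{gather*}
  The first is the direct sum of a trivial triangle and $B_\bullet$. The second is isomorphic
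  to the direct sum of $(-\alpha_2,-\alpha_3,-\Sigma\alpha_1)$ and a trivial triangle, through
  the automorphism $\mat{1&0\\ \varphi_2&1}$ of its first object. Thus both are triangles, and
  the composition of their first morphisms is $\mu$. Choose a triangle $(\mu,\lambda,\nu)$. The
  weakened axiom gives a triangle $(j,p,k)$ satisfying (O1)--(O4) for these three triangles.
  The second column of (O1), the relations (O2) and (O3), and the first row of (O4) are the
  four equations \eqref{eq:four}.

  In both cases, Lemma \ref{lem:criterion} gives (MC).
\end{proof}

Bergh and Thaule proved that (TR4) with (O3) deleted implies (MC); this is the case $n=3$ of
\cite[Theorem 4.3]{BT}. Together with our results, this decides the status of each of the five
relations.

\begin{theorem}\label{thm:summary}
  For a pretriangulated category, the following statements are equivalent:
  \begin{enumerate}
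  \item it satisfies \emph{(TR4)};
  \item it satisfies \emph{(3$\times$3)};
  \item it satisfies \emph{(TR4)} with one fixed relation among \emph{(O2)}, \emph{(O3)} and
    \emph{(O5)} deleted.
  \end{enumerate}
  In contrast, deleting \emph{(O1)} or \emph{(O4)} gives a strictly weaker axiom.
\end{theorem}

\begin{proof}
  We know that (1) implies (2) and (3). Since (MC) implies (TR4), the converses follow from
  Theorem \ref{thm:3x3} for (2) and for (O5), and from \cite[Theorem 4.3]{BT} for (O3). The case
  of (O2) is dual to that of (O3).

  The example of Chen, Liu, Lu and Zhang is a pretriangulation that fails (TR4), on the category
  of finitely generated projective modules over the preprojective algebra of type $A_5$ over
  $\mathbb F_2$; see \cite{CILLSZ} and the account in \cite{HHZ}. This category is
  Krull--Schmidt, so by Theorem \ref{thm:cone}(2) it satisfies (TR4) with either (O1) or (O4)
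  deleted.
\end{proof}

\section{Two Examples: Good and Verdier Good Morphisms}
\label{sec:examples}
In this section, $\T$ is triangulated. The axiom (MC) and the proof of the $3\times3$ lemma each
single out certain extensions in (TR3). We show that neither class contains the other.

Let $\varphi\colon A_\bullet\to B_\bullet$ be a morphism of triangles, and call
$d=\varphi_2\alpha_1=\beta_1\varphi_1$ its \emph{diagonal}. Choose triangles on $\varphi_1$ and
$\varphi_2$, and a triangle $D_\bullet=(d,\delta_2,\delta_3)$ with third object $D_3$. Each of the two
factorizations of $d$ then gives data of the form \eqref{eq:data}. Following \cite{CF}, we call
$\varphi$ \emph{Verdier good} if $\varphi_3=\rho\sigma$, where $\sigma\colon A_3\to D_3$ is the first
morphism of a solution for $d=\varphi_2\alpha_1$, and $\rho\colon D_3\to B_3$ is the second morphism of a
solution for $d=\beta_1\varphi_1$. This does not depend on the chosen triangles, since they are unique
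up to isomorphism. The relations (O1)--(O4) show that $\varphi$ then factors as
\begin{equation}\label{eq:factor}
  A_\bullet\xrightarrow{(1,\varphi_2,\sigma)}D_\bullet\xrightarrow{(\varphi_1,1,\rho)}B_\bullet .
\end{equation}

A morphism $\varphi$ is \emph{null-homotopic} if there are morphisms $\theta_1\colon A_2\to B_1$,
$\theta_2\colon A_3\to B_2$ and $\theta_3\colon\Sigma A_1\to B_3$ with
\[
  \varphi_1=\theta_1\alpha_1+\Sigma^{-1}(\beta_3\theta_3),\qquad
  \varphi_2=\theta_2\alpha_2+\beta_1\theta_1,\qquad
  \varphi_3=\theta_3\alpha_3+\beta_2\theta_2 .
\]
This property is invariant under rotation. Two morphisms are \emph{homotopic} if their difference is
null-homotopic, and they then have isomorphic mapping cones \cite[Lemma 1.3.3]{N2}. In particular,
null-homotopic morphisms are good. A direct sum of rotations of trivial triangles has null-homotopic
identity, so every morphism to or from such a triangle is null-homotopic. We need two simple
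observations, of which the second is due to Christensen and Frankland \cite{CF}.

\begin{lemma}\label{lem:zero}
  \begin{enumerate}
  \item A Verdier good morphism with zero diagonal is null-homotopic.
  \item If $(0,0,\varepsilon)\colon A_\bullet\to B_\bullet$ is good, then
    $\varepsilon=\beta_2\theta\alpha_3$ for some $\theta\colon\Sigma A_1\to B_2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Take $D_3=B_2\oplus\Sigma A_1$, with $\delta_2=\mat{1\\0}$ and $\delta_3=\mat{0&1}$. By
  \eqref{eq:factor}, we have $\sigma=\mat{\theta_2\\ \alpha_3}$ and $\rho=\mat{\beta_2&\theta_3}$, where
  $\theta_2\alpha_2=\varphi_2$ and $\beta_3\theta_3=\Sigma\varphi_1$. Since $\varphi_3=\rho\sigma$, the triple
  $(0,\theta_2,\theta_3)$ is a null-homotopy.

  (2) The mapping cones of $(0,0,0)$ and $(0,0,\varepsilon)$ are triangles with the same first morphism, so
  there is a morphism $(1,1,U)$ from the former to the latter. The component $U_{21}\colon\Sigma A_1\to B_3$
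  satisfies $-U_{21}\alpha_3=\varepsilon$ and $\beta_3U_{21}=0$. Hence $U_{21}=-\beta_2\theta$ for some
  $\theta$.
\end{proof}

Our first example exists in every triangulated category that contains a morphism $u$ which is not
\emph{regular}, meaning that $u\theta u\neq u$ for all $\theta$. Multiplication by $2$ on $\Z$ in $D^b(\Z)$ is
such a morphism.

\begin{theorem}\label{thm:VGnotG}
  If $\T$ contains a morphism that is not regular, then there is a Verdier good morphism of triangles that
  is not good. It is homotopic to a morphism that is not Verdier good, and its right rotation is not Verdier
  good.
\end{theorem}

\begin{proof}
  Let $u$ be a morphism that is not regular. By rotating a triangle on $u$, we obtain triangles $A_\bullet$ and
  $B_\bullet$ with $\alpha_3=u=\beta_2$. Let $\varepsilon\colon A_3\to B_3$ be $u$ as well. Then
  $\varepsilon\alpha_2=0$ and $\beta_3\varepsilon=0$, and $\varepsilon$ is not of the form
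  $\beta_2\theta\alpha_3$. Consider the triangles
  \[
    K_\bullet\colon\ B_1\xrightarrow{\mat{1\\0}}B_1\oplus B_2\xrightarrow{\mat{0&1}}B_2\xrightarrow{0}\Sigma B_1,
    \qquad\qquad
    L_\bullet\colon\ 0\to A_3\xrightarrow{1}A_3\to0 .
  \]

  By (TR4), the pair $(0,\alpha_2)$ extends to a Verdier good morphism $\varphi'\colon A_\bullet\to L_\bullet$.
  Write $\varphi_3'=\rho'\sigma'$, where $(\sigma',\psi')$ is the solution for the factorization
  $\alpha_2\alpha_1$ of the diagonal, and let $D_3'$ be the target of $\sigma'$. We take the rotation of
  $A_\bullet$ as the triangle on $\alpha_2$. Then (O5) gives $\omega'=-\Sigma(\alpha_2\alpha_1)=0$, so $\sigma'$ has
  a retraction $r$.

  Similarly, the pair $\left(1,\mat{\beta_1&1}\right)$ extends to a Verdier good morphism
  $\varphi''\colon K_\bullet\to B_\bullet$. Its diagonal is $\beta_1$, so we may take $D''_\bullet=B_\bullet$ and
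  $\rho''=1$. Let $(\sigma'',\psi'')$ be the solution for the factorization $\mat{\beta_1&1}\mat{1\\0}$. Since
  $\mat{\beta_1&1}$ is a split epimorphism, the second morphism in its triangle is zero. Thus (O3) gives
  $\psi''\beta_2=0$, that is, $\psi''\varepsilon=0$.

  The pair $(\sigma'\oplus\sigma'',\psi'\oplus\psi'')$ is a solution for the direct sum of the two sets of data. We
  modify it by the automorphism $U=\mat{1&0\\ \varepsilon r&1}$ of $D_3'\oplus B_3$, and put
  \[
    \sigma=U(\sigma'\oplus\sigma'')=\mat{\sigma'&0\\ \varepsilon&\sigma''},\qquad \psi=\psi'\oplus\psi'' .
  \]
  Since $\psi U=\psi$, the sequence $(\sigma,\psi,\omega'\oplus\omega'')$ is still a triangle. The relations (O1) and
  (O2) still hold because $\varepsilon\alpha_2=0$ and $\beta_3\varepsilon=0$, and the other three do not involve
  $\sigma$. Hence $(\sigma,\psi)$ is a solution. Composing $\sigma$ with $\rho'\oplus1$, we see that
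  \[
    \varphi=(\varphi'\oplus\varphi'')+\tilde\varepsilon\colon A_\bullet\oplus K_\bullet\to L_\bullet\oplus B_\bullet,
    \qquad \tilde\varepsilon=\left(0,0,\mat{0&0\\ \varepsilon&0}\right),
  \]
  is Verdier good.

  Both $\varphi'$ and $\varphi''$ are null-homotopic, so $\varphi$ is homotopic to $\tilde\varepsilon$. If
  $\tilde\varepsilon$ were good, then the lower left entry of the factorization in Lemma \ref{lem:zero}(2) would give
  $\varepsilon=\beta_2\theta\alpha_3$. Hence neither $\tilde\varepsilon$ nor $\varphi$ is good, and neither is
  null-homotopic. The diagonal of $\tilde\varepsilon$ is zero. So is the diagonal of the right rotation of $\varphi$,
  which up to sign is $(0\oplus1)\circ(\Sigma^{-1}\alpha_3\oplus0)$. By Lemma \ref{lem:zero}(1), these two morphisms
  are not Verdier good.
\end{proof}

For the opposite direction, we construct a good morphism that has no factorization \eqref{eq:factor} at all.

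\begin{theorem}\label{thm:GnotVG}
  In $D^b(\Z)$, there is a good morphism of triangles that is not Verdier good.
\end{theorem}

\begin{proof}
  Fix a prime $p$, and consider the standard triangles
  \[
    P_\bullet\colon\ \Z\xrightarrow{p}\Z\xrightarrow{q}\Z/p\xrightarrow{\partial}\Sigma\Z,
    \qquad\qquad
    P'_\bullet\colon\ \Z\xrightarrow{p^2}\Z\xrightarrow{q'}\Z/p^2\xrightarrow{\partial'}\Sigma\Z .
  \]
  The groups $\Hom(\Z/p,\Sigma\Z)$ and $\Hom(\Z/p^2,\Sigma\Z)$ are cyclic of orders $p$ and $p^2$, generated by $\partial$
  and $\partial'$. By (MC), there is a good morphism $(1,p,\iota)\colon P_\bullet\to P'_\bullet$, and it satisfies
  $\partial'\iota=\partial$. Lemma \ref{lem:summand} shows that the first of the two sequences
  \begin{gather*}
    R_\bullet\colon\ \Z\xrightarrow{\mat{-q\\p}}\Z/p\oplus\Z\xrightarrow{\mat{\iota&q'}}\Z/p^2
    \xrightarrow{p\partial'}\Sigma\Z,\\
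    R'_\bullet\colon\ \Z\oplus\Z\xrightarrow{\mat{-q&0\\0&1}}\Z/p\oplus\Z\xrightarrow{\mat{\partial&0}}\Sigma\Z
    \xrightarrow{\mat{p\\0}}\Sigma\Z\oplus\Sigma\Z
  \end{gather*}
  is a triangle. So is the second, being isomorphic to the direct sum of the rotation of $P_\bullet$ and a trivial
  triangle. By (MC) again, there is a good morphism $\left(\mat{1\\p},1,\eta\right)\colon R_\bullet\to R'_\bullet$, and it
  satisfies $\eta\mat{\iota&q'}=\mat{\partial&0}$. Let $\varphi^0\colon P_\bullet\oplus R_\bullet\to P'_\bullet\oplus R'_\bullet$
  be the direct sum of these two good morphisms. Let $\varphi$ have the same first two components as $\varphi^0$, and put
  \[
    \varphi_3=\mat{\iota&0\\ \partial&\eta}\colon\Z/p\oplus\Z/p^2\to\Z/p^2\oplus\Sigma\Z .
  \]
  This is a morphism of triangles, because $\partial q=0$ and $p\partial=0$.

  We first show that $\varphi$ is good. The mapping cone $(d_1,d_2,d_3)$ of $\varphi^0$ is a triangle, and $d_2$ is the
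  direct sum of
  \[
    d^P=\mat{-\partial&0\\ \iota&q'}\colon\Z/p\oplus\Z\to\Sigma\Z\oplus\Z/p^2,\qquad
    d^R=\mat{-p\partial'&0&0\\ \eta&\partial&0}\colon\Z/p^2\oplus\Z/p\oplus\Z\to\Sigma\Z\oplus\Sigma\Z .
  \]
  Let $\theta$ be the morphism from the target of $d_2$ to its source whose only nonzero component is the identity from
  the summand $\Z/p^2$ in the target of $d^P$ to the summand $\Z/p^2$ in the source of $d^R$. The only nonzero block of
  $d_2\theta d_2$ goes from the source of $d^P$ to the target of $d^R$, and it equals
  \[
    \mat{-p\partial'\\ \eta}\mat{\iota&q'}=\mat{0&0\\ \partial&0}.
  \]
  This is exactly the contribution of the extra entry $\partial$ in $\varphi_3$. The mapping cone of $\varphi$ is therefore
  $(d_1,(1+d_2\theta)d_2,d_3)$. Since $(d_2\theta)^2=0$ and $d_3(1+d_2\theta)=d_3$, it is isomorphic to $(d_1,d_2,d_3)$.

  Now suppose that $\varphi$ is Verdier good. Its diagonal is the first morphism of $P'_\bullet\oplus R_\bullet$, so we may
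  take this triangle as $D_\bullet$ in \eqref{eq:factor}. Write
  \[
    \sigma=(\sigma_{ij})\colon\Z/p\oplus\Z/p^2\to\Z/p^2\oplus\Z/p^2,\qquad
    \rho=(\rho_{ij})\colon\Z/p^2\oplus\Z/p^2\to\Z/p^2\oplus\Sigma\Z .
  \]
  Since $(1,\varphi_2,\sigma)$ is a morphism, we have $\sigma_{11}q=\iota q$ and $\sigma_{21}q=0$. These are equations between
  homomorphisms of abelian groups, and $q$ is surjective, so $\sigma_{11}=\iota$ and $\sigma_{21}=0$. Since $(\varphi_1,1,\rho)$
  is a morphism and $(\Sigma\varphi_1)\delta_3$ is block diagonal, we have $p\rho_{21}=0$. Hence $\rho_{21}=mp\partial'$ for some
  integer $m$. The lower left entry of $\rho\sigma$ is then
  \[
    \rho_{21}\sigma_{11}+\rho_{22}\sigma_{21}=mp\partial'\iota=mp\partial=0 ,
  \]
  whereas that of $\varphi_3$ is $\partial\neq0$. This is a contradiction.
\end{proof}

Theorems \ref{thm:VGnotG} and \ref{thm:GnotVG} both apply to $D^b(\Z)$, and so the question of Christensen and Frankland has a
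negative answer in each direction.

\end{document}
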